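\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\smat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Bilinear forms with Dedekind sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every real $\rho\neq0$ the multiples $\rho\,s(m,n)$ of the Dedekind sums are uniformly distributed modulo $1$ when $m$ and $n$ run over arbitrary sufficiently dense sets, such as the primes. The proof rests on a power saving for bilinear forms with multiplier systems of any real weight, which extends the theorem of Duke, Friedlander and Iwaniec on Kloosterman fractions.
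\end{abstract}

\maketitle

\section{Introduction}

For coprime integers $m$ and $n\geq1$, the Dedekind sum is
\[
s(m,n):=\sum_{r=1}^{n-1}\Big(\frac rn-\frac12\Big)\Big(\Big\{\frac{mr}{n}\Big\}-\frac12\Big),
\]
where $\{x\}$ is the fractional part of $x$. With $n=7$, for instance,
\[
s(1,7)=\tfrac5{14},\qquad s(2,7)=\tfrac1{14},\qquad s(3,7)=-\tfrac1{14}.
\]
Vardi \cite{Vardi} proved that for each real $\rho\ne0$ the numbers $\rho\,s(m,n)$ are uniformly distributed modulo $1$ as $m/n$ runs over all reduced fractions in $[0,1]$, and Myerson \cite{Myerson} showed that this holds jointly with $m/n$.

Banks and Shparlinski \cite{BS} posed the problem for restricted numerators and denominators. Take sets of integers $\mathcal M\subseteq[1,M]$ and $\mathcal N\subseteq[1,N]$, and an interval $I_n$ for each $n\in\mathcal N$. Put
\begin{equation}\label{eq:P}
\mathcal P:=\{(m,n)\in\mathcal M\times\mathcal N:\ m\in I_n,\ \gcd(m,n)=1\}
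\end{equation}
and
\[
D_\rho(\mathcal P):=\sup_{0\le\lambda\le1}\Big|\#\big\{(m,n)\in\mathcal P:\{\rho\,s(m,n)\}\le\lambda\big\}-\lambda|\mathcal P|\Big|.
\]
They expected uniform distribution to persist for general $\rho\neq0$ when $\mathcal P$ is large, and they proved the following for $\rho=12$.

\begin{theorem}[\cite{BS}, Thm. 1]\label{thm:BS}
If $M\le N$, $\mathcal M\subseteq(M/2,M]$ and $\mathcal N\subseteq(N/2,N]$, then
\[
D_{12}(\mathcal P)\ll M^{\frac45}N^{\frac{23}{20}+o(1)}+M^{\frac32}N^{\frac12}.
\]
\end{theorem}

When $|\mathcal P|=(MN)^{1+o(1)}$, this is nontrivial for $N^{3/4+\epsilon}\le M\le N^{1-\epsilon}$. Banks and Shparlinski remark that their approach applies more widely. Its starting point, however, is the congruence $12s(m,n)\equiv(m+\overline m)/n\pmod 1$, where $m\overline m\equiv1\pmod n$, and this does not determine $\rho\,s(m,n)$ modulo $1$ when $\rho$ is irrational. Our first theorem covers all $\rho$ and all relative sizes of $M$ and $N$. We write $e(x):=e^{2\pi ix}$.

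\begin{theorem}\label{thm:Dedekind}
Let $\rho\ne0$ be real. There is a $\delta=\delta(\rho)>0$ such that, for all positive integers $M,N$ and all complex sequences $\alpha,\beta$,
\[
\sum_{\substack{m\le M,\ n\le N\\ \gcd(m,n)=1}}\alpha(m)\beta(n)\,e(\rho\,s(m,n))
\ll_\rho\|\alpha\|_2\|\beta\|_2\,(MN)^{\frac12}\min(M,N)^{-\delta}.
\]
\end{theorem}

This settles the problem of Banks and Shparlinski for dense sets.

\begin{corollary}\label{cor:ud}
Fix a real $\rho\neq0$ and let $\mathcal P$ be given by \eqref{eq:P}. If $\min(M,N)\to\infty$ and $|\mathcal P|\ge MN\min(M,N)^{-o(1)}$, then
\[
D_\rho(\mathcal P)=o(|\mathcal P|).
\]
In particular, the numbers $\rho\,s(p,q)$, with $p$ and $q$ distinct primes up to $x$, become uniformly distributed modulo $1$ as $x\to\infty$.
\end{corollary}

There is a parallel statement for modular symbols. If $\gcd(n,mN_0)=1$, then the path from $0$ to $m/n$ defines a class $\{0,m/n\}\in H_1(X_0(N_0),\Z)$. Mazur and Rubin conjectured that the modular symbols with a single large denominator equidistribute in residue classes (see \cite[\S1.3]{HY}). Lee and Sun \cite{LS} and Constantinescu and Nordentoft \cite{CN} proved versions of this on average over the denominator. We do not treat a single denominator, but we allow both the numerators and the denominators to come from arbitrary sets.

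\begin{corollary}\label{cor:symbols}
Let $N_0,r\ge1$ with $\gcd(r,\varphi(N_0))=1$, and put $\mathcal H:=H_1(X_0(N_0),\Z/r\Z)$. There is a $\delta=\delta(N_0,r)>0$ with the following property. If $\mathcal P$ is given by \eqref{eq:P} and every element of $\mathcal N$ is coprime to $N_0$, then for each $h\in\mathcal H$
\[
\#\big\{(m,n)\in\mathcal P:\{0,m/n\}=h\text{ in }\mathcal H\big\}=\frac{|\mathcal P|}{|\mathcal H|}+O_{N_0,r}\big(MN\min(M,N)^{-\delta}\big).
\]
\end{corollary}

All of these results come from one estimate, whose prototype is the bound for the bilinear form with Kloosterman fractions
\begin{equation}\label{eq:DFI}
\sum_{\substack{c,d\le N\\ \gcd(c,d)=1}}\alpha(c)\beta(d)\,e\Big(\frac{\overline d}{c}\Big).
\end{equation}
Duke, Friedlander and Iwaniec \cite{DFI} saved $N^{1/48-\epsilon}$ over the trivial bound for \eqref{eq:DFI}. Bettin and Chandee \cite{BC} raised the exponent to $1/20$, and Dong, Robles and Zeindler \cite{DRZ} to $1/16$. These proofs amplify with Dirichlet characters, so they need the multiplicativity of $d\mapsto\overline d$. We show that a power saving holds without it.

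Let $\Gamma$ be a subgroup of finite index in $\SL_2(\Z)$ which contains $-I$, and let $\nu$ be a multiplier system of weight $k\in\R$ on $\Gamma$. Put $T:=\smat1101$, let $w$ be the least positive integer with $T^w\in\Gamma$, and choose $\kappa\in\R$ with $e(\kappa w)=\nu(T^w)$. For $c\ge1$ and $d\in\Z$ define
\begin{equation}\label{eq:F}
F(c,d):=\overline{\nu(\gamma)}\,e\Big(\frac{\kappa a}{c}\Big)\qquad\text{if }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma,
\end{equation}
and $F(c,d):=0$ if no element of $\Gamma$ has bottom row $(c,d)$. The value does not depend on the choice of $\gamma$. Finally, put $\Gamma_q:=\Gamma\cap\Gamma(q)$.

\begin{theorem}\label{thm:main}
If $k\in\Z$ and $\kappa=0$, assume that $\nu$ is nontrivial on $\Gamma_q$ for every $q$. Then there is a $\delta=\delta(\Gamma,\nu,k)>0$ such that, for every $\kappa'\in\R$, all positive integers $M,N$ and all complex sequences $\alpha,\beta$,
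\[
\sum_{c\le M}\sum_{d\le N}\alpha(c)\beta(d)F(c,d)\,e\Big(\frac{\kappa'd}{c}\Big)
\ll\|\alpha\|_2\|\beta\|_2\,(MN)^{\frac12}\min(M,N)^{-\delta}.
\]
The implied constant depends on $\Gamma,\nu,k,\kappa,\kappa'$. If $k\notin\Z$, one may take $\delta$ to be an absolute constant times the distance from $k$ to $\Z$.
\end{theorem}

The example $\nu(\gamma)=\chi(d)$, with $\chi$ a Dirichlet character, shows that the hypothesis cannot be dropped. We have not tried to optimize $\delta$, and in the special case \eqref{eq:DFI} it is much smaller than the exponents quoted above.

Section \ref{sec:prelim} fixes notation and shows that $F$ factors approximately when a pair $(c,d)$ is written as a vector times a matrix. Section \ref{sec:corr} uses this to turn a large sum with $F$ into many large correlation sums which no longer involve $F$. Factoring matrices to create a bilinear structure is a device familiar from Bourgain and Kontorovich \cite{BK}. The central step is in Section \ref{sec:bilinear}, where we prove that a bilinear form with $F$ can be large only if both sequences have a large Fourier coefficient. In Section \ref{sec:U} we bound a Poincar\'e series by the resolvent method of Selberg \cite{Selberg} and Goldfeld and Sarnak \cite{GS}, and in Section \ref{sec:linear} we deduce that $F$ does not correlate with linear phases. Section \ref{sec:proofmain} combines these results to give Theorem \ref{thm:main}. Theorem \ref{thm:Dedekind} and the two corollaries are derived in Section \ref{sec:proofDedekind}.

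\section{Preliminaries}\label{sec:prelim}

The data $\Gamma,\nu,k,\kappa,\kappa'$ are fixed and satisfy the hypothesis of Theorem \ref{thm:main}. Constants implied by $O$ and $\ll$ may depend on them. We write $\N:=\{1,2,\dots\}$ and $[N]:=\{1,\dots,N\}$. For $x\in\R$, $\|x\|$ is the distance from $x$ to $\Z$. For a vector in $\R^2$ or a $2\times2$ matrix, $|\cdot|$ is the largest absolute value of an entry. A function is $1$-bounded if its values have modulus at most $1$. For finitely supported $f$ on $\Z$ put $\widehat f(\xi):=\sum_mf(m)e(-m\xi)$. If $f$ is the indicator function of an interval in $[N]$, then $\int_0^1|\widehat f|\ll\log 2N$.

In Sections \ref{sec:corr}--\ref{sec:proofmain} we use a parameter $K\ge\log N$, and we write
\[
A\lesssim B\qquad\text{if}\qquad |A|\le K^CB\ \text{ for an absolute constant }C.
\]
Whenever this notation is used, $N$ is assumed to be large in terms of the fixed data. Thus $\lesssim$ absorbs implied constants and powers of $\log N$.

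For $\gamma=\smat abcd$ and $z\in\HH$ let $\theta(\gamma,z):=\arg(cz+d)\in(-\pi,\pi]$, and for $\gamma\in\Gamma$ put
\[
J_\ell(\gamma,z):=\nu(\gamma)e^{i\ell\theta(\gamma,z)}.
\]
That $\nu$ is a multiplier system of weight $k$ means that $|\nu|=1$, that $J_k(-I,z)=1$, and that
\begin{equation}\label{eq:cocycle}
J_\ell(\gamma_1\gamma_2,z)=J_\ell(\gamma_1,\gamma_2z)J_\ell(\gamma_2,z)\qquad(\gamma_1,\gamma_2\in\Gamma)
\end{equation}
for $\ell=k$. Then \eqref{eq:cocycle} holds for all $\ell\in k+\Z$, with $J_\ell(-I,z)=(-1)^{\ell-k}$. In particular, $\nu$ is a character if $k\in\Z$. If $h\in\SL_2(\Z)$ has a positive bottom row and $g\in\SL_2(\Z)$ has nonnegative entries, then
\begin{equation}\label{eq:arg}
\theta(hg,z)=\theta(h,gz)+\theta(g,z),
\end{equation}
since the two sides are congruent modulo $2\pi$ and lie in $[0,2\pi)$.

\begin{lemma}\label{lem:factor}
Let $g\in\SL_2(\Z)$ have positive entries. There are a number $\omega(g)$ of modulus $1$ and a $1$-bounded function $F_g$, the latter depending only on the coset $g\Gamma$, such that
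\[
F(vg)=\omega(g)F_g(v)+O\Big(\frac1{xy}\Big)\qquad\text{for all }v=(x,y)\in\N^2.
\]
\end{lemma}

\begin{proof}
Fix a representative $g_0$ of $g\Gamma$ with positive entries, and put $F_g(v):=F(vg_0)$ and $\gamma_0:=g_0^{-1}g\in\Gamma$. If $vg_0$ is not the bottom row of an element of $\Gamma$, then neither is $vg$, and $F(vg)=F_g(v)=0$. Otherwise there is an $h\in\SL_2(\Z)$ with bottom row $v$ such that $hg_0$ and $hg=hg_0\gamma_0$ lie in $\Gamma$. By \eqref{eq:arg},
\[
\theta(hg,z)-\theta(hg_0,\gamma_0z)=\theta(g,z)-\theta(g_0,\gamma_0z).
\]
Hence \eqref{eq:cocycle} shows that $\omega(g):=\overline{\nu(hg)}\,\nu(hg_0)$ is independent of $h$. The points $hg(\infty)$ and $hg_0(\infty)$ both lie in $h((0,\infty))$, which is an interval of length $1/(xy)$. The claim now follows from \eqref{eq:F}.
\end{proof}

A symmetric convex set of area $A$ in $\R^2$ contains $O(1+A)$ primitive integer vectors. Indeed, either its integer points lie on a line, or their number is $O(A)$ by Pick's theorem. We also need to count matrices.

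\begin{lemma}\label{lem:count}
Let $1\le Y\le R$. There are $O(R^2)$ matrices $\gamma\in\SL_2(\Z)$ with $|\gamma|\le R$. Of these, $O(YR\log2R)$ have an entry of absolute value at most $Y$, and $O_\epsilon(R^{1+\epsilon})$ have trace $2$.
\end{lemma}

\begin{proof}
A given row $(a,b)$ can be completed in $O(R/\max(|a|,|b|))$ ways. Summing over the row gives the first two claims. The third follows from the divisor bound, since $bc=-(a-1)^2$ when $a+d=2$.
\end{proof}

\section{The correlation sums $C(g_1,g_2)$}\label{sec:corr}

Let $\Phi$ be a $1$-bounded function on $\Z^2$ supported on $[N]^2$. Let $Q$ be an integer with $K^3\le Q\le N^{1/100}$, and put $R:=2Q^2$ and $V:=\lceil K^3N/Q\rceil$. For $g_1,g_2\in\SL_2(\Z)$ define
\[
C(g_1,g_2):=\sum_{v\in[V]^2}\overline{\Phi(vg_1)}\,\Phi(vg_2).
\]
It is important below that the exponents implied by $\gtrsim$ in the next statement do not depend on $Q$.

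\begin{proposition}\label{prop:corr}
Suppose that $\big|\sum_{u\in[N]^2}F(u)\Phi(u)\big|\ge N^2/K$. Then there is a set $\mathcal S\subset\SL_2(\Z)$ with $|\mathcal S|\gtrsim R^2$ such that each $\gamma\in\mathcal S$ satisfies $|\gamma|\le R$ and has the form $\gamma=g_1^{-1}g_2$, where
\begin{equation}\label{eq:largeC}
|g_1|,|g_2|\le Q\qquad\text{and}\qquad|C(g_1,g_2)|\gtrsim N^2/R.
\end{equation}
\end{proposition}

\begin{proof}
To each Farey fraction $p/n\in[0,1]$ of order $Q$ attach the vector $(p,n-p)$. The vectors of two neighboring fractions, taken in decreasing order, are the rows of a matrix $g\in\SL_2(\Z)$. There are at most $Q^2$ such matrices. The cones spanned by their rows tile the first quadrant, and the integer points inside the cone of $g$ are the points $vg$ with $v\in\N^2$.

Call $g$ good if all its entries are at least $Q/K^3$. One row of $g$ is entrywise at least as large as the other. So the smallest entry belongs to the fraction $p/n$ with the smaller denominator, and the Farey interval of $g$ has length at most $2/(nQ)$. The intervals of the matrices which are not good therefore have total length
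\[
\ll\sum_{n\le Q}\frac{Q}{K^3}\cdot\frac1{nQ}\ll K^{-2}.
\]
Their cones, together with all the boundary rays, contain $O(N^2K^{-2}+NQ^2)$ points of $[N]^2$.

If $g$ is good and $vg\in[N]^2$ with $v\in\N^2$, then $v\in[V]^2$. The error terms from Lemma \ref{lem:factor} add up to $O(Q^2\log^2N)$, so
\[
\Big|\sum_{g\text{ good}}\ \sum_{v\in[V]^2}\omega(g)F_g(v)\Phi(vg)\Big|\ge\frac{N^2}{2K}.
\]
Restrict $g$ to a suitable coset of $\Gamma$ and apply the Cauchy--Schwarz inequality in $v$. This gives
\[
\sum_{g_1,g_2\text{ good}}|C(g_1,g_2)|\gtrsim N^4/V^2\gtrsim N^2Q^2.
\]
There are at most $Q^4$ terms, each at most $V^2\lesssim N^2/Q^2$. Hence $\gtrsim R^2$ pairs satisfy \eqref{eq:largeC}. For each of them $|g_1^{-1}g_2|\le R$.

It remains to count the pairs which give the same $\gamma=g_1^{-1}g_2$. The matrix $g_1$ is determined by its first row. This is a primitive vector in the set $\{u:|u|\le Q,\ |u\gamma|\le Q\}$, whose area is $O(Q^2/|\gamma|)$. So $\gamma$ arises from $O(R/|\gamma|)$ pairs. By Lemma \ref{lem:count}, only $O(YR)$ pairs have $|\gamma|\le Y$, and we can choose $Y\gtrsim R$ so that these are at most half of our pairs. Each $\gamma$ with $|\gamma|>Y$ arises $\lesssim1$ times, and the proposition follows.
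\end{proof}

\section{Bounds for bilinear sums}\label{sec:bilinear}

Write
\[
B(\alpha,\beta):=\sum_{c,d\ge1}\alpha(c)\beta(d)F(c,d).
\]
The aim of this section is to control $B(\alpha,\beta)$ by the Fourier transform of either sequence.

\begin{proposition}\label{prop:inverse}
Let $\alpha$ and $\beta$ be $1$-bounded and supported on $[N]$. If $|B(\alpha,\beta)|\ge N^2/K$, then $\|\widehat\alpha\|_\infty\gtrsim N$ and $\|\widehat\beta\|_\infty\gtrsim N$.
\end{proposition}

The proof produces about $R^2$ approximate linear relations among about $R$ frequencies. The next lemma shows that such a system forces one of the frequencies to be nearly rational.

\begin{lemma}\label{lem:rigid}
Let $R$ be large. Let $\mathcal T$ be a set of at least $R^{9/5}$ matrices $\gamma\in\SL_2(\Z)$ with $|\gamma|\le R$, with nonzero entries and with distinct first rows. Suppose that real numbers $\xi_a$, $\xi'_b$ satisfy
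\[
\|c\xi_a+d\xi'_b\|\le\varepsilon\qquad\text{for all }\smat abcd\in\mathcal T.
\]
Then $\|D\xi_a\|\le4R^3\varepsilon$ for some integer $1\le D\le2R^4$ and some $\smat abcd\in\mathcal T$.
\end{lemma}

\begin{proof}
By two applications of the Cauchy--Schwarz inequality, there are at least $|\mathcal T|^4/(2R)^4\gg R^{16/5}$ quadruples $(a_1,a_2,b_1,b_2)$ such that each $(a_i,b_j)$ is the first row of a matrix in $\mathcal T$. Let $(c_{ij},d_{ij})$ be the second row of this matrix, and put $E_{ij}:=c_{ij}\xi_{a_i}+d_{ij}\xi'_{b_j}$. Then
\[
c_{22}d_{12}(d_{21}E_{11}-d_{11}E_{21})-c_{21}d_{11}(d_{22}E_{12}-d_{12}E_{22})=D\xi_{a_1},
\]
where $D:=c_{11}d_{12}d_{21}c_{22}-d_{11}c_{12}c_{21}d_{22}$. So it is enough to show that $D=0$ for only $O_\epsilon(R^{3+\epsilon})$ quadruples.

Put $n_{ij}:=a_id_{ij}=b_jc_{ij}+1$. Then $n_{ij}\ne0,1$ and $c_{ij}/d_{ij}=(a_i/b_j)(1-1/n_{ij})$. Hence $D=0$ is equivalent to
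\begin{equation}\label{eq:degenerate}
A'(n_{21}-1)n_{22}=An_{21}(n_{22}-1),
\end{equation}
where $A:=(n_{11}-1)n_{12}$ and $A':=n_{11}(n_{12}-1)$. The triple $(a_1,b_1,b_2)$ determines $A$, $A'$ and $t:=A'-A=n_{12}-n_{11}$. If $t\ne0$, then \eqref{eq:degenerate} gives
\[
(tn_{21}-A')(tn_{22}+A)=-AA'\ne0,
\]
which leaves $O_\epsilon(R^\epsilon)$ choices for $n_{21}$ and for its divisor $a_2$. If $t=0$, then $b_2$ divides $n_{11}-1$. There are $O_\epsilon(R^{2+\epsilon})$ such triples, and $O(R)$ choices of $a_2$ for each.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inverse}]
Let $Q:=\lceil K^{C_1}\rceil$, where $C_1\geq 3$ is a sufficiently large absolute constant. If $Q>N^{1/100}$, then $N\lesssim1$, and the claim holds because $\|\widehat\alpha\|_\infty\ge\max|\alpha|\ge1/K$, and likewise for $\beta$. So assume that $Q\le N^{1/100}$. It suffices to prove
\begin{equation}\label{eq:goal}
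\|\widehat\alpha\|_\infty\gtrsim NR^{-6}\qquad\text{and}\qquad\|\widehat\beta\|_\infty\gtrsim NR^{-6}.
\end{equation}
In the proof of \eqref{eq:goal}, the exponents implied by $\lesssim$ do not depend on $C_1$.

Apply Proposition \ref{prop:corr} with $\Phi(m,n)=\alpha(m)\beta(n)$. By Lemma \ref{lem:count} we may discard at most half of $\mathcal S$ and assume that all entries of its matrices are $\gtrsim R$ in absolute value. Each first row then occurs $\lesssim1$ times, so we may also assume that the first rows are distinct. We still have $|\mathcal S|\gtrsim R^2$.

In $C(g_1,g_2)$, expand the indicator function of $[V]^2$ as a Fourier integral and substitute $(x,y)=vg_1$. An additive character of $v$ is a function of $x$ times a function of $y$. So for each $\gamma=\smat abcd\in\mathcal S$ there are $1$-bounded functions $f_\gamma,f'_\gamma$ supported on $[N]$ with
\begin{equation}\label{eq:four}
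\Big|\sum_{x,y\in\Z}f_\gamma(x)f'_\gamma(y)\,\alpha(ax+cy)\,\beta(bx+dy)\Big|\gtrsim\frac{N^2}{R}.
\end{equation}
Exchanging $x$ with $y$ and $\smat abcd$ with $\smat dcba$ exchanges the roles of $\alpha$ and $\beta$. We therefore treat only $\alpha$.

We first pass to short intervals. Put $H:=N/R$, and for $1\le i\le R$ let $\alpha_i$ and $\beta_i$ be the restrictions of $\alpha$ and $\beta$ to $((i-1)H,iH]$. Let $\Sigma(\gamma,i,j)$ be the sum in \eqref{eq:four} with $\alpha_i,\beta_j$ in place of $\alpha,\beta$. Then $\Sigma(\gamma,i,j)\ll H^2$. Since $y=a(bx+dy)-b(ax+cy)$, this sum vanishes unless $|aj-bi|\le3R$, and then
\begin{equation}\label{eq:ij}
\Big|\frac ia-\frac jb\Big|\lesssim\frac1R.
\end{equation}
For each $\gamma$ there are $\lesssim R$ such pairs $(i,j)$. By \eqref{eq:four}, it follows that $|\Sigma(\gamma,i,j)|\gtrsim H^2$ for $\gtrsim R^3$ triples $(\gamma,i,j)$.

Since $i/a\lesssim1$, there is a real $\lambda$ such that $|i/a-\lambda|\le1/R$ for $\gtrsim R^2$ of these triples. For them, \eqref{eq:ij} shows that the integers $i-\lfloor\lambda a\rfloor$ and $j-\lfloor\lambda b\rfloor$ are $\lesssim1$, and we fix the most frequent values of this pair of integers. We obtain a subset $\mathcal S'\subseteq\mathcal S$ with $|\mathcal S'|\gtrsim R^2$, an index $i(a)$ depending only on $a$, and an index $j(b)$ depending only on $b$, such that
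\begin{equation}\label{eq:local}
|\Sigma(\gamma,i(a),j(b))|\gtrsim H^2\qquad\text{for all }\gamma\in\mathcal S'.
\end{equation}

Next we remove $f_\gamma$ and $f'_\gamma$ by differencing, as in \cite{Gowers}. Let $\gamma\in\mathcal S'$, $i=i(a)$, $j=j(b)$ and $L:=\lfloor H/R\rfloor$, and put $\Psi(x,y):=\alpha_i(ax+cy)\beta_j(bx+dy)$. Then
\[
\Sigma(\gamma,i,j)=\sum_{x,y\in\Z}\frac1{L^2}\sum_{x_1,y_1\in[L]}f_\gamma(x+x_1)f'_\gamma(y+y_1)\Psi(x+x_1,y+y_1).
\]
The inner average vanishes unless $(x,y)\gamma$ lies in a certain square of side $5H$, and this leaves $O(H^2)$ pairs $(x,y)$. By two applications of the Cauchy--Schwarz inequality, the fourth power of its modulus is at most
\[
\frac1{L^4}\sum_{x_1,x_2\in[L]}\Big|\sum_{y_1\in[L]}\Psi(x+x_1,y+y_1)\overline{\Psi(x+x_2,y+y_1)}\Big|^2.
\]
Write $\partial_hf(m):=f(m+h)\overline{f(m)}$ and $\mu(h):=L^{-2}\max(0,L-|h|)$. We apply H\"older's inequality, expand the square, and use $(m,n)=(x,y)\gamma$ as summation variables. The result is
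\begin{equation}\label{eq:box}
|\Sigma(\gamma,i,j)|^4\ll H^6\sum_{h,h'}\mu(h)\mu(h')\sum_m\partial_{ch'}\partial_{ah}\alpha_i(m)\sum_n\partial_{dh'}\partial_{bh}\beta_j(n).
\end{equation}
Define
\[
p_{a,h}(\xi):=\frac1{2H}\big|\widehat{\partial_{ah}\alpha_{i(a)}}(\xi)\big|^2,\qquad
p'_{b,h}(\xi):=\frac1{2H}\big|\widehat{\partial_{bh}\beta_{j(b)}}(\xi)\big|^2.
\]
Each of these functions has integral at most $1$ over $[0,1]$. Since $\sum_m\partial_tf(m)=\int_0^1|\widehat f(\xi)|^2e(t\xi)\,d\xi$, the estimates \eqref{eq:local} and \eqref{eq:box} give
\[
\sum_h\mu(h)\int_0^1\!\!\int_0^1p_{a,h}(\xi)p'_{b,h}(\xi')\,\widehat\mu(c\xi+d\xi')\,d\xi\,d\xi'\gtrsim1.
\]
Put $\varepsilon:=R/L$. We have $\sum_h\mu(h)=1$ and $0\le\widehat\mu\le1$, and $\widehat\mu(t)\le R^{-2}$ when $\|t\|>\varepsilon$. As $C_1$ is large, it follows that
\begin{equation}\label{eq:relations}
\sum_h\mu(h)\sum_{\gamma\in\mathcal S'}\ \iint\limits_{\|c\xi+d\xi'\|\le\varepsilon}p_{a,h}(\xi)p'_{b,h}(\xi')\,d\xi\,d\xi'\gtrsim R^2.
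\end{equation}

Let $\mathfrak M$ be the set of $\xi\in[0,1]$ such that $\|D\xi\|\le4R^3\varepsilon$ for some integer $1\le D\le2R^4$. Its measure is at most $16R^8/L$. Fix $h$, and choose independent random points $\xi_a,\xi'_b\in[0,1]$ whose probability densities are pointwise at least $p_{a,h}$ and $p'_{b,h}$. The contribution of $\xi\notin\mathfrak M$ to the sum over $\gamma$ in \eqref{eq:relations} is at most the expected number of $\gamma\in\mathcal S'$ with
\[
\xi_a\notin\mathfrak M\qquad\text{and}\qquad\|c\xi_a+d\xi'_b\|\le\varepsilon.
\]
By Lemma \ref{lem:rigid}, this number is always less than $R^{9/5}$. As $C_1$ is large, \eqref{eq:relations} remains true with $\xi$ restricted to $\mathfrak M$. Hence, for some $a\ne0$,
\begin{equation}\label{eq:major}
\sum_h\mu(h)\int_{\mathfrak M}p_{a,h}(\xi)\,d\xi\gtrsim1.
\end{equation}

Put $f:=\alpha_{i(a)}$. By Parseval's identity,
\[
\sum_{t\in\Z}\big|\widehat{\partial_tf}(\xi)\big|^2=\int_0^1|\widehat f(\tau)|^2|\widehat f(\tau-\xi)|^2\,d\tau\le2H\|\widehat f\|_\infty^2.
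\]
Since $\mu\le1/L$, the left side of \eqref{eq:major} is at most $16R^8L^{-2}\|\widehat f\|_\infty^2$. Thus $\|\widehat f\|_\infty\gtrsim LR^{-4}\gg NR^{-6}$. Finally $\|\widehat f\|_\infty\ll\|\widehat\alpha\|_\infty\log N$, because $f$ is the restriction of $\alpha$ to an interval. This proves \eqref{eq:goal}.
\end{proof}

\section{Bounds for the Poincar\'e series}\label{sec:U}

We now construct a Poincar\'e series on $\Gamma_q$ and estimate its norm uniformly in $q$. Let $q\ge3$, so that $\Gamma_q$ acts freely on $\HH$ and $\Gamma_q\backslash\HH$ has area $O(q^3)$. Let $\ell$ be either of the two weights $\{k\}$ and $\{k\}-1$. Both are needed in order to separate a residue class from its negative.

Let $\mathcal L_\ell(q)$ be the space of functions $f$ on $\HH$ which satisfy $f(\gamma z)=J_\ell(\gamma,z)f(z)$ for $\gamma\in\Gamma_q$ and are square integrable on $\Gamma_q\backslash\HH$ with respect to $y^{-2}dx\,dy$. The operator
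\[
\Delta_\ell:=y^2\Big(\frac{\partial^2}{\partial x^2}+\frac{\partial^2}{\partial y^2}\Big)-i\ell y\frac{\partial}{\partial x}
\]
is essentially self-adjoint on the smooth elements of $\mathcal L_\ell(q)$ with compact support modulo $\Gamma_q$. The domain of its closure contains every smooth $f$ with $f,\Delta_\ell f\in\mathcal L_\ell(q)$, and
\begin{equation}\label{eq:Roelcke}
-\Delta_\ell\ge\frac{|\ell|}2\Big(1-\frac{|\ell|}2\Big).
\end{equation}
For these facts see Roelcke \cite{Roelcke}. The kernel of $\Delta_\ell$ is zero unless $\ell=0$ and $\nu$ is trivial on $\Gamma_q$, in which case it consists of the constants.

\begin{lemma}\label{lem:gap}
There is a $\sigma_0\in[\frac12,1)$, depending only on $\Gamma,\nu,k$, such that for all $q\geq3$ and both weights $\ell$, the nonzero spectrum of $-\Delta_\ell$ on $\mathcal L_\ell(q)$ lies in $[\sigma_0(1-\sigma_0),\infty)$. If $k\notin\Z$, one may take $\sigma_0=1-\|k\|/2$.
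\end{lemma}

\begin{proof}
By \eqref{eq:Roelcke} we need only consider $\ell=0$. Then $k\in\Z$ and $\nu$ is a character. Inducing from $\Gamma_q$ to $\Gamma$, we write $\mathcal L_0(q)$ as an orthogonal sum of spaces of vector-valued functions with
\begin{equation}\label{eq:vector}
f(\gamma z)=\pi(\gamma)f(z)\qquad(\gamma\in\Gamma).
\end{equation}
Here $\pi=\nu\otimes\pi_0$, and $\pi_0$ is an irreducible unitary representation of $\Gamma/\Gamma_q$. If $\pi$ is trivial, the space is $L^2(\Gamma\backslash\HH)$, in which $0$ is a simple and isolated eigenvalue. So let $\pi$ be nontrivial. We claim that there is a finite set $S\subset\Gamma$ such that
\begin{equation}\label{eq:Kazhdan}
\max_{\gamma\in S}\|\pi(\gamma)v-v\|_2\gg\|v\|_2
\end{equation}
for all vectors $v$, uniformly in $q$ and $\pi$.

Choose a finite symmetric subset $S_0$ of the commutator subgroup of $\Gamma$ which generates a Zariski dense subgroup $\Lambda$ of $\SL_2$. Let $S\supseteq S_0$ be a finite generating set of $\Gamma$. By the theorem of Bourgain and Varj\'u \cite[Thm. 1]{BV}, the Cayley graphs with respect to $S_0$ of the images of $\Lambda$ in $\SL_2(\Z/q\Z)$, for all $q\ge1$, form a family of expanders. Since $\pi=\pi_0$ on $\Lambda$, this gives \eqref{eq:Kazhdan} when $\pi_0$ has no nonzero $\Lambda$-invariant vector. By strong approximation \cite{MVW}, the closure of $\Lambda$ in $\SL_2(\widehat\Z)$ is open, so it contains $\Gamma(q_0)$ for some $q_0$. If $\pi_0$ has a nonzero $\Lambda$-invariant vector, then that vector is fixed by the normal subgroup $\Gamma_{q_0}$, and so $\pi_0$ factors through $\Gamma/\Gamma_{q_0}$. This leaves finitely many $\pi$. None of them has a nonzero $\Gamma$-invariant vector, so \eqref{eq:Kazhdan} holds for them too.

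We pass from \eqref{eq:Kazhdan} to the Laplacian by a standard comparison (compare \cite{Brooks}). Let $f$ be a smooth function satisfying \eqref{eq:vector}, with compact support modulo $\Gamma$, with norm $1$, and with Dirichlet integral $\epsilon^2$ over $\Gamma\backslash\HH$. The scalar function $z\mapsto\|f(z)\|_2$ has Dirichlet integral at most $\epsilon^2$. It is therefore within $O(\epsilon)$, in $L^2(\Gamma\backslash\HH)$, of the positive constant function of norm $1$. Fix relatively compact discs $\mathcal D\subset\mathcal D'$ in $\HH$ with $\gamma\mathcal D\subset\mathcal D'$ for all $\gamma\in S$. The Poincar\'e inequality, applied to each coordinate of $f$, gives a vector $v$ with $\|f-v\|_{L^2(\mathcal D')}\ll\epsilon$. It follows that $\|\pi(\gamma)v-v\|_2\ll\epsilon$ for $\gamma\in S$, and that $\|v\|_2\gg1$ if $\epsilon$ is small. All these constants are independent of $\pi$, so \eqref{eq:Kazhdan} gives $\epsilon\gg1$.
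\end{proof}

Fix a smooth function $\psi:(0,\infty)\to[0,1]$ with $\psi(y)=1$ for $y\le1$ and $\psi(y)=0$ for $y\ge2$. For complex $s$ write $\sigma:=\re s$ and
\[
f_s(z):=\psi(y)y^se(\kappa x).
\]
Let $u_0\in\Z^2$, let $\mathcal C$ be the set of $\gamma\in\Gamma$ whose bottom row is congruent to $u_0$ modulo $q$, and let $\Gamma_\infty$ be the group generated by $T^w$. Define
\[
U_\ell(z,s):=\sum_{\gamma\in\Gamma_\infty\backslash\mathcal C}\overline{J_\ell(\gamma,z)}\,f_s(\gamma z),\qquad\sigma>1.
\]
From now on $\sigma_1:=(1+\sigma_0)/2$, so that $\frac34\le\sigma_1<1$.

\begin{proposition}\label{prop:U}
The map $s\mapsto U_\ell(\cdot,s)\in\mathcal L_\ell(q)$ continues holomorphically to $\sigma>\sigma_0$. For $\sigma_1\le\sigma\le2$ we have
\[
\|U_\ell(\cdot,s)\|_{\mathcal L_\ell(q)}\ll q^{\frac32}|s|.
\]
\end{proposition}

\begin{proof}
The cosets in $\Gamma_\infty\backslash\Gamma$ have distinct bottom rows, and the condition $\im\gamma z\ge Y$ confines the bottom row to an ellipse of area $\pi/Y$. Hence
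\begin{equation}\label{eq:height}
\#\{\gamma\in\Gamma_\infty\backslash\Gamma:\im\gamma z\ge Y\}\ll1+1/Y
\end{equation}
uniformly in $z$. So for each $\tau>1$, the sum of $(\im\gamma z)^\tau$ over the cosets with $\im\gamma z\le2$ is bounded uniformly in $z$. With \eqref{eq:cocycle}, this shows that $U_\ell(\cdot,s)\in\mathcal L_\ell(q)$ for $\sigma>1$.

A direct computation gives
\[
(\Delta_\ell+s(1-s))f_s=\big(y\psi''+2s\psi'-4\pi^2\kappa^2y\psi+2\pi\ell\kappa\psi\big)y^{s+1}e(\kappa x).
\]
Let $\widetilde U_\ell(z,s)$ be the series formed with the right side in place of $f_s$. By the preceding paragraph it is a holomorphic $\mathcal L_\ell(q)$-valued function for $\sigma>0$, and its norm is $O(q^{3/2}|s|)$ for $\frac12\le\sigma\le2$. For $\sigma>1$ we have
\begin{equation}\label{eq:recursion}
(\Delta_\ell+s(1-s))U_\ell(\cdot,s)=\widetilde U_\ell(\cdot,s).
\end{equation}

We check that both series are orthogonal to the kernel of $\Delta_\ell$. If the kernel is nonzero, then $\ell=0$ and $\nu$ is trivial on $\Gamma_q$, so $\kappa\ne0$ by hypothesis. Let $T^{w_q}$ generate $\Gamma_\infty\cap\Gamma_q$, with $w_q>0$. Since $\Gamma_q$ is normal in $\Gamma$, unfolding shows that the inner product of $U_0(\cdot,s)$ with $1$ is a multiple of $\int_0^{w_q}e(\kappa x)\,dx$. This vanishes, because $e(\kappa w_q)=\nu(T^{w_q})=1$. By \eqref{eq:recursion} and analytic continuation, $\widetilde U_0(\cdot,s)$ is orthogonal to $1$ for all $\sigma>0$.

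By Lemma \ref{lem:gap}, each nonzero point of the spectrum of $-\Delta_\ell$ has the form $\frac14+r^2$ with $|\im r|\le\sigma_0-\frac12$. For $\sigma>\sigma_0$,
\[
\big|\tfrac14+r^2-s(1-s)\big|=\big|s-\tfrac12+ir\big|\,\big|s-\tfrac12-ir\big|\ge(\sigma-\sigma_0)^2.
\]
So on the orthogonal complement of the kernel, the resolvent $(\Delta_\ell+s(1-s))^{-1}$ is holomorphic for $\sigma>\sigma_0$ and has norm at most $(\sigma-\sigma_0)^{-2}$. Applying it to \eqref{eq:recursion} completes the proof.
\end{proof}

\section{Bounds for linear sums}\label{sec:linear}

Put $\vartheta:=(1-\sigma_1)/3$. We first sum $F$ over a residue class with a smooth weight, and then against an arbitrary additive character.

\begin{proposition}\label{prop:smooth}
Let $Z\ge2$, and let $W$ be a smooth function on $\R^2$ which is supported in $[1/Z,1]^2$ and whose partial derivatives of orders $0$ to $4$ are bounded by $Z$. For $q\ge3$, $u_0\in\Z^2$ and $N\ge3$ we have
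\[
\sum_{\substack{u\in\N^2\\ u\equiv u_0\bmod q}}F(u)W(u/N)\ll q^{\frac32}Z^AN^{2-\vartheta},
\]
where $A$ is an absolute constant.
\end{proposition}

\begin{proof}
The value of $A$ may increase from line to line. Put
\[
F^{(\ell)}(u):=F(u)\big(\mathbf 1_{u\equiv u_0\bmod q}+(-1)^{\ell-k}\mathbf 1_{u\equiv-u_0\bmod q}\big).
\]
The mean of $F^{(\ell)}$ over the two weights is $F\cdot\mathbf 1_{u\equiv u_0\bmod q}$, so it suffices to estimate $\sum_uF^{(\ell)}(u)W(u/N)$. Define
\[
W_s(t):=\int_0^\infty W(r,rt)r^{2s-1}\,dr.
\]
This function is entire in $s$ and supported on $1/Z\le t\le Z$. Three integrations by parts give $W_s(t),W_s'(t)\ll Z^A|s|^{-3}$ for $\frac34\le\sigma\le2$. With $\sigma_2:=1+1/\log N$, Mellin inversion gives
\begin{equation}\label{eq:Mellin}
\sum_uF^{(\ell)}(u)W(u/N)=\frac1{\pi i}\int_{(\sigma_2)}\mathcal Z(s)N^{2s}\,ds,
\end{equation}
where
\[
\mathcal Z(s):=\sum_{c\ge1}\sum_{d\in\Z}\frac{F^{(\ell)}(c,d)}{c^{2s}}W_s(d/c).
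\]

Let $0<y_0\le1$, and write $\mathbb E_y$ for the mean over $y_0\le y\le2y_0$. We compare $\mathcal Z(s)$ with
\[
I(s):=\mathbb E_y\,y^{s-1}\int_\R W_s(-x)U_\ell(x+iy,s)\,dx.
\]
The rectangle $[-Z,0]\times[y_0,2y_0]$ has hyperbolic area $O(Z/y_0)$, and by \eqref{eq:height} it contains $O(Z/y_0)$ points of each $\Gamma$-orbit. So the Cauchy--Schwarz inequality and Proposition \ref{prop:U} show that $I(s)$ is holomorphic for $\sigma>\sigma_0$, and that
\begin{equation}\label{eq:Ibound}
I(s)\ll q^{\frac32}Z^Ay_0^{-1}|s|^{-2}\qquad(\sigma_1\le\sigma\le2).
\end{equation}

For $\sigma>1$ we integrate term by term. The terms with $c=0$ give an entire function which is $O(Z^A|s|^{-3})$ in the strip above. In the terms with $c<0$ we replace $\gamma$ by $-\gamma$. For $c>0$ the substitution $x=-d/c+ty$ gives
\[
cz+d=cy(t+i),\qquad\gamma z=\frac ac-tY+iY,\qquad Y:=\frac1{c^2y(1+t^2)}.
\]
Thus the terms with $c\ne0$ contribute
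\[
\sum_{c\ge1}\sum_{d\in\Z}\frac{F^{(\ell)}(c,d)}{c^{2s}}\,\mathbb E_y\int_\R W_s\Big(\frac dc-ty\Big)\frac{e^{-i\ell\arg(t+i)}}{(1+t^2)^s}\,\psi(Y)e(-\kappa tY)\,dt.
\]
Let $I_0(s)$ be the same expression without the factor $\psi(Y)e(-\kappa tY)$. This factor is $1+O(c^{-2}y^{-1})$, and $\sum_d|W_s(d/c-ty)|\ll cZ^A|s|^{-3}$. So the series for $I(s)-I_0(s)$ converges absolutely for $\sigma>\frac12$, and it is $O(Z^Ay_0^{-1}|s|^{-3})$ for $\frac34\le\sigma\le2$. Therefore $I_0(s)$ also continues to $\sigma>\sigma_0$ and satisfies \eqref{eq:Ibound}.

We next remove the shift $ty$, using
\[
\sum_d\big|W_s(d/c-ty)-W_s(d/c)\big|\ll cZ^A|s|^{-3}\min(1,|t|y)\le cZ^A|s|^{-3}(|t|y)^{\frac12}.
\]
On the line $\sigma=\sigma_2$ this yields
\begin{equation}\label{eq:I0}
I_0(s)=G_\ell(s)\mathcal Z(s)+O\big(Z^A|s|^{-3}y_0^{1/2}\log N\big),
\end{equation}
where, by the substitution $t=\cot\tau$ and \cite[(5.12.6)]{DLMF},
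\[
G_\ell(s):=\int_\R\frac{e^{-i\ell\arg(t+i)}}{(1+t^2)^s}\,dt=e^{-\frac{\pi i\ell}2}\,\frac{4^{1-s}\pi\,\Gamma(2s-1)}{\Gamma(s+\frac\ell2)\Gamma(s-\frac\ell2)}.
\]
Since $|\ell|\le1$, the function $1/G_\ell(s)$ is holomorphic for $\sigma>\frac12$. By Stirling's formula it is $O(|s|^{1/2})$ for $\frac34\le\sigma\le2$. We insert \eqref{eq:I0} into \eqref{eq:Mellin} and move the integral of $I_0(s)N^{2s}/G_\ell(s)$ to the line $\sigma=\sigma_1$. This gives
\[
\sum_uF^{(\ell)}(u)W(u/N)\ll Z^A\big(q^{\frac32}y_0^{-1}N^{2\sigma_1}+y_0^{1/2}N^2\log N\big),
\]
and we choose $y_0=N^{\sigma_1-1}$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $\xi\in\R^2$ be a column vector. If $\big|\sum_{u\in[N]^2}F(u)e(u\xi)\big|\ge N^2/K$, then $N^\vartheta\lesssim1$.
\end{proposition}

\begin{proof}
Let $Q:=\lceil K^{C_1}\rceil$ with $C_1$ a large absolute constant. We may assume that $Q\le N^{1/100}$, since otherwise $N\lesssim1$. Apply Proposition \ref{prop:corr} with $\Phi(u)=e(u\xi)$ on $[N]^2$. As $C_1$ is large, Lemma \ref{lem:count} shows that some $\gamma=g_1^{-1}g_2\in\mathcal S$ has $\tr\gamma\ne2$. From here on we use that $Q\lesssim1$.

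The sum $C(g_1,g_2)$ is the sum of $e(v(g_2-g_1)\xi)$ over the integer points $v$ of a convex subset of $[1,N]^2$, and its modulus is $\gtrsim N^2$. Summing a geometric series in either coordinate, we find that both entries of $(g_2-g_1)\xi$ are at distance $\lesssim1/N$ from $\Z$. Since $\det(g_2-g_1)=2-\tr\gamma\ne0$, we can write
\[
\xi=\frac{\mathbf a}{q}+\frac{\tau}{N},\qquad\mathbf a\in\Z^2,\quad q:=3|2-\tr\gamma|\lesssim1,\quad|\tau|\lesssim1.
\]
Choose a smooth $W_0:\R^2\to[0,1]$ which is supported in $[K^{-2},1]^2$, equals $1$ on $[2K^{-2},1-K^{-2}]^2$, and has derivatives $\lesssim1$ up to order $4$. Inserting $W_0(u/N)$ changes the sum in the statement by $O(N^2K^{-2})$. Now split $u$ into residue classes modulo $q$ and apply Proposition \ref{prop:smooth} to $W(t)=W_0(t)e(t\tau)$, with $Z\lesssim1$. We obtain $N^2\lesssim N^{2-\vartheta}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

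We treat equal ranges first. In this section $F^*(c,d):=F(c,d)e(\kappa'd/c)$.

\begin{proposition}\label{prop:balanced}
There is an absolute constant $c_1\in(0,1)$ such that, with $\delta_1:=c_1\vartheta$,
\[
\sum_{c,d\le N}\alpha(c)\beta(d)F^*(c,d)\ll N^{2-\delta_1}
\]
for all $N\ge1$ and all $1$-bounded $\alpha,\beta$.
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be supported on $[N]$, and suppose that $|B(\alpha,\beta)|\ge N^2/K$. As in the work of Peluse and Prendiville \cite{PP}, we replace $\alpha$ by a dual function, namely
\[
\alpha^*(c):=\frac1N\,\overline{\sum_d\beta(d)F(c,d)}\qquad(c\in[N]).
\]
It is $1$-bounded, and $B(\alpha^*,\beta)=N\sum_c|\alpha^*(c)|^2\ge N^2/K^2$. Proposition \ref{prop:inverse} gives a $\xi_1$ with $|\widehat{\alpha^*}(\xi_1)|\gtrsim N$, which means that
\[
\Big|\sum_{c,d\le N}e(c\xi_1)\beta(d)F(c,d)\Big|\gtrsim N^2.
\]
The same argument in the second variable replaces $\beta(d)$ by $e(d\xi_2)$ for some $\xi_2$. By Proposition \ref{prop:linear}, $N^\vartheta\le K^C$ for an absolute constant $C\geq1$. This fails for $K=N^{\vartheta/(2C)}$. So, with $7\delta_1:=\vartheta/(2C)$, we always have
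\begin{equation}\label{eq:B}
B(\alpha,\beta)\ll N^{2-7\delta_1}.
\end{equation}

To include the factor $e(\kappa'd/c)$, discard the terms with $c\le N^{1-\delta_1}$ and divide the rest of $[N]^2$ into $O(N^{6\delta_1})$ boxes with sides at most $N^{1-3\delta_1}$. On each box $d/c$ is constant up to $O(N^{-\delta_1})$, and \eqref{eq:B} applies.
\end{proof}

Unequal ranges are reduced to equal ones by periodicity.

\begin{lemma}\label{lem:unbalanced}
Let $r\in\N$ be fixed, and let $E$ be a $1$-bounded function on $\N^2$ with $E(n,m+rn)=\zeta E(n,m)$, where $|\zeta|=1$. Suppose that
\begin{equation}\label{eq:hyp}
\sum_{n,m\le P}\alpha(n)\beta(m)E(n,m)\ll P^{2-\delta_1}
\end{equation}
for all $P\geq1$ and all $1$-bounded $\alpha,\beta$. Then for such $\alpha,\beta$ and all integers $Y\ge X\ge1$,
\[
\sum_{n\le X}\sum_{m\le Y}\alpha(n)\beta(m)E(n,m)\ll X^{1-\delta_1/20}\,Y.
\]
\end{lemma}

\begin{proof}
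We may assume that $X$ is large. Put $K:=X^{\delta_1/20}$, $H:=\lceil K^5\rceil$ and $P:=rHX$. If $Y\le P$, then \eqref{eq:hyp} gives the bound $Y^{2-\delta_1}\le YPX^{-\delta_1}$, which suffices. Otherwise it is enough to show that
\[
\sum_{m\in I}\Big|\sum_{n\le X}\alpha(n)E(n,m)\Big|\le\frac{XP}{K}
\]
for every interval $I$ of $P$ positive integers. Suppose that this fails. Extend $E$ to all $m\in\Z$ by its functional equation, and put $f(m):=X^{-1}\overline{\sum_{n\le X}\alpha(n)E(n,m)}$ for $m\in I$ and $f(m):=0$ otherwise. Then
\begin{align*}
\frac{XP}{K^2}\le X\sum_m|f(m)|^2&=\sum_{n\le X}\alpha(n)\sum_mE(n,m)f(m)\\
&=\sum_{n\le X}\alpha(n)\sum_mE(n,m)\,\frac1H\sum_{h=1}^H\zeta^hf(m+hrn).
\end{align*}
In the last sum $m$ takes at most $2P$ values. By the Cauchy--Schwarz inequality, and since $H\ge K^5$, there is an $h$ with $1\le h<H$ such that
\[
\sum_{n\le X}\Big|\sum_m\partial_{hrn}f(m)\Big|\gg XPK^{-4}.
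\]
Another application of the Cauchy--Schwarz inequality gives
\[
XP^2K^{-8}\ll\sum_{t\in\Z}\Big|\sum_m\partial_tf(m)\Big|^2=\int_0^1|\widehat f|^4\le P\|\widehat f\|_\infty^2.
\]
Hence $|\widehat f(\xi)|\gg XK^{-4}$ for some $\xi$, and so
\begin{equation}\label{eq:rows}
\sum_{n\le X}\Big|\sum_{m\in I}E(n,m)e(m\xi)\Big|\gg X^2K^{-4}.
\end{equation}
For each $n$, translate $I$ by a multiple of $rn$ into $[2P]$. This does not change the modulus of the inner sum. The Fourier transform of the indicator function of the translate is at most $\min(P,\|\tau\|^{-1})$ in modulus at $\tau$, uniformly in $n$. So Fourier inversion and \eqref{eq:hyp} show that the left side of \eqref{eq:rows} is $O(P^{2-\delta_1}\log P)$. This gives $X^{\delta_1}\ll K^{14}\log X$, which is false for large $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $X:=\min(M,N)$. We claim that for $1$-bounded $\alpha,\beta$,
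\begin{equation}\label{eq:bounded}
\sum_{c\le M}\sum_{d\le N}\alpha(c)\beta(d)F^*(c,d)\ll MNX^{-\delta_1/20}.
\end{equation}
By \eqref{eq:cocycle} and \eqref{eq:arg}, we have $\nu(\gamma g)=\nu(\gamma)\nu(g)$ whenever $\gamma\in\Gamma$ has a positive bottom row and $g\in\Gamma$ has nonnegative entries. Taking $g=T^w$, we see that Lemma \ref{lem:unbalanced} applies to $E(c,d)=F^*(c,d)$ with $r=w$. This proves \eqref{eq:bounded} for $M\le N$. For $N<M\le N^{1+\delta_1/2}$ it follows directly from Proposition \ref{prop:balanced}.

Now let $M>N^{1+\delta_1/2}$, and put $E(d,c):=F(c,d)e(-\kappa/(cd))$. In the notation of \eqref{eq:F}, its nonzero values are $\overline{\nu(\gamma)}e(\kappa b/d)$. Choose $r\geq1$ with $g=\smat10r1\in\Gamma$. Then $E(d,c+rd)=\overline{\nu(g)}E(d,c)$. Also $E(d,c)=F(c,d)+O(1/(cd))$, so \eqref{eq:hyp} follows from \eqref{eq:B}, and Lemma \ref{lem:unbalanced} applies. Finally $F^*(c,d)-E(d,c)\ll\min(1,d/c)\le(N/c)^{1/2}$. This difference contributes $O(MN(N/M)^{1/2})=O(MN^{1-\delta_1/4})$, which completes the proof of \eqref{eq:bounded}.

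For general sequences, normalize so that $\|\alpha\|_2^2=M$ and $\|\beta\|_2^2=N$, and put $\delta:=\delta_1/60$. The terms with $|\alpha(c)|>X^\delta$ or $|\beta(d)|>X^\delta$ contribute at most $2MNX^{-\delta}$. By \eqref{eq:bounded}, the others contribute $O(X^{2\delta}MNX^{-3\delta})$. This is the required bound. If $k\notin\Z$, then $\vartheta=\|k\|/12$ by Lemma \ref{lem:gap}, which gives the last assertion of the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:Dedekind}}\label{sec:proofDedekind}

It remains to choose the multiplier systems.

\begin{proof}[Proof of Theorem \ref{thm:Dedekind}]
Let $\eta$ be the Dedekind eta function. Dedekind's transformation formula \cite[Ch. 4]{RG} states that $\log\eta(z+1)=\log\eta(z)+\pi i/12$ and that, for $\gamma=\smat abcd\in\SL_2(\Z)$ with $c>0$,
\[
\log\eta(\gamma z)=\log\eta(z)+\frac12\log\frac{cz+d}{i}+\pi i\Big(\frac{a+d}{12c}-s(d,c)\Big).
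\]
So $\exp(2\rho\log\eta)$ transforms under $\SL_2(\Z)$ with a multiplier system $\nu$ of weight $\rho$, where $\nu(T)=e(\rho/12)$ and
\[
\nu(\gamma)=e\Big(\rho\Big(\frac{a+d}{12c}-s(d,c)-\frac14\Big)\Big)\qquad(c>0).
\]
Take $\kappa=\kappa'=\rho/12\ne0$. Then $F(n,m)e(\kappa'm/n)=e(\rho/4)\,e(\rho\,s(m,n))$ for coprime $m$ and $n$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ud}]
Put $X:=\min(M,N)$, let $h\in\N$, and let $\delta\le1$ be an exponent for which Theorem \ref{thm:Dedekind} holds with $h\rho$ in place of $\rho$. Divide $(0,M]$ into $Y:=\lceil X^{\delta/2}\rceil$ intervals $\mathcal B$ of equal length. For each $\mathcal B$, the pairs $(m,n)\in\mathcal M\times\mathcal N$ with $m\in\mathcal B\subseteq I_n$ form a product set. Only $O(MN/Y)$ elements of $\mathcal P$ lie in none of these product sets. Hence
\begin{equation}\label{eq:Weyl}
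\sum_{(m,n)\in\mathcal P}e(h\rho\,s(m,n))\ll_{h,\rho}YMNX^{-\delta}+MN/Y\ll MNX^{-\delta/2}.
\end{equation}
This is $o(|\mathcal P|)$ for each fixed $h$, so $D_\rho(\mathcal P)=o(|\mathcal P|)$ by the Erd\H os--Tur\'an inequality. For pairs of distinct primes up to $x$ we have $|\mathcal P|\gg x^2/\log^2x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symbols}]
By \cite[Prop. 1.4]{Manin}, the map $\gamma\mapsto\{0,\gamma(0)\}$ is a surjective homomorphism from $\Gamma:=\Gamma_0(N_0)$ to $H_1(X_0(N_0),\Z)$, and it vanishes on $-I$ and on the parabolic elements. The map
\[
\gamma=\begin{pmatrix}a&b\\N_0m&n\end{pmatrix}\longmapsto\gamma^*:=\begin{pmatrix}a&m\\N_0b&n\end{pmatrix}
\]
is an anti-automorphism of $\Gamma$. Let $\chi$ be a nontrivial character of $\mathcal H$, and put $\nu(\gamma):=\overline\chi(\{0,\gamma^*(0)\})$. This is a nontrivial character of $\Gamma$ whose order divides $r$, and it is trivial on $-I$, $T$ and $T^*$. With $k=\kappa=0$ we have $F(N_0m,n)=\chi(\{0,m/n\})$ whenever $\gcd(N_0m,n)=1$.

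We verify the hypothesis of Theorem \ref{thm:main}. For each $q$, the matrices $T$ and $T^*$ generate the image of $\Gamma_1(N_0)$ modulo $q$. By the Chinese remainder theorem it suffices to check this when $q$ is a power of a prime $p$. If $p\nmid N_0$, they generate $\SL_2(\Z/q\Z)$. If $p\mid N_0$, take $\smat abcd\in\Gamma_1(N_0)$ and multiply it on the right alternately by powers of $T$ and $T^*$. In this way we can successively make $b\equiv1$, $a\equiv1$, $b\equiv0$ and $c\equiv0$ modulo $q$.

So if $\nu$ were trivial on some $\Gamma_q$, it would be trivial on $\Gamma_1(N_0)$. Its order would then divide both $r$ and $[\Gamma:\Gamma_1(N_0)]=\varphi(N_0)$, which is impossible. Thus Theorem \ref{thm:main} applies, and the argument for \eqref{eq:Weyl} gives
\[
\sum_{(m,n)\in\mathcal P}\chi(\{0,m/n\})\ll_{N_0,r}MN\min(M,N)^{-\delta}
\]
for some $\delta>0$. The corollary follows from the orthogonality of the characters of $\mathcal H$.
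\end{proof}

\end{document}
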